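# Dynamic cavitation and slic-solutions: a sharp criterion and weak–strong uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giesselmann and Tzavaras call a singular elastic motion a *slic-solution* if its averages are approximate solutions. For the self-similar cavitating solution of Pericak-Spector and Spector, they gave a sufficient condition for this property and showed that the averaged energy increases. We prove a necessary and sufficient condition, valid for arbitrary space-time mollifiers, in every dimension $d\ge2$, without self-similarity or radial symmetry. We then prove weak–strong uniqueness for slic-solutions whose averages have Jacobians bounded away from zero. In three dimensions this requires no symmetry and only quadratic coercivity. Finally, we determine exactly which energy costs per unit cavity volume restore uniqueness.

## 1. Introduction

Consider the equations of elastodynamics in $\mathbb R^d$ and the mechanical energy in a ball $B$ centred at the origin:
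$$
f[y]:=y_{tt}-\operatorname{div}S(\nabla y)=0,\qquad S=DW,\qquad E[y](t)=\int_B \tfrac12|y_t|^2+W(\nabla y)\,dx .
$$
A *weak solution* is a map $y\in W^{1,1}_{\rm loc}$ with $\det\nabla y>0$ a.e., $S(\nabla y)\in L^1_{\rm loc}$, and $f[y]=0$ in $\mathcal D'$. The model stored energy is
$$
W(F)=\tfrac12|F|^2+h(\det F),\quad 0\le h\in C^3(0,\infty),\quad h''>0,\quad h'''<0,\quad h(0+)=h(\infty)=\infty. \tag{H}
$$
Throughout, $L=\lim_{v\to\infty}h(v)/v$. A motion is *radial* if $y=w(r,t)\,x/r$ with $r=|x|$.

### 1.1 Known results

**Theorem PS** ([PS]; see also [GT, §3.1 and Lemma 3.3]). *Let $d\ge3$ and assume (H). For some $\lambda,\sigma,c>0$ there is a radial self-similar weak solution that equals $\lambda x$ for $t\le0$ and for $|x|>\sigma t$, and has a cavity of radius $w(0,t)=ct$ for $t>0$. Its profile $w$ is Lipschitz and increasing in $r$, and $\det\nabla y$ is bounded away from zero. Its energy in a ball containing the wave does not exceed that of $\lambda x$.*

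Thus weak–strong uniqueness fails for entropy weak solutions. Giesselmann and Tzavaras [GT] introduced two kinds of averaging to address this.

* **Space-time averaging** [GT, Def. 2.1]. Here $y^n=\varphi_n*y$, where $\varphi_n(x,t)=n^{d+1}\varphi(nx,nt)$ and $\varphi\ge0$ is smooth, has integral one, and is supported in $\{|x|<1,|t|<1\}$.
* **Profile averaging** of radial motions [GT, Def. 3.1]. Here $y^n=w^n x/r$, where $w^n$ is the convolution in $r$ of the odd extension of $w$ with $\phi_n=n\phi(n\,\cdot)$. The mollifier $\phi\geq 0$ is even, supported in $[-1,1]$, and has $\phi(0)>0$.

A motion is a *slic-solution* if $f[y^n]\to0$ in $\mathcal D'$ for every mollifier. Its *slic-energy* is $\lim E[y^n]$.

For the solution of Theorem PS, and for profile averaging only, they proved the following.

* It is a slic-solution if $h'(v)/v^{1/d}\to0$, and is not one if $\liminf h'(v)/v^{1/d}>0$ [GT, Thm 3.8].
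* Its slic-energy is $E[y]+L\cdot(\text{cavity volume})$, which exceeds the energy of $\lambda x$ [GT, Props. 3.9–3.11].

Miroshnikov and Tzavaras [MT] later constructed cavitating solutions for more general energies, including $d=2$. Miroshnikov and Young [MY] revisited the one-dimensional examples of [GT].

Weak–strong uniqueness is known for polyconvex energies with at least quartic coercivity [DST]. It is also known for finite strongly quasiconvex energies with matching upper and lower growth [KS]. Neither result applies to (H), and by Theorem PS neither could. LeFloch [Le] has recently proved weak–strong stability with cavities for a different solution concept, in an Eulerian relativistic formulation where the constitutive law is continued into the void.

### 1.2 The sharp criterion

Let $d\ge2$ and let $I$ be an open interval. We consider motions on $\mathbb R^d\times I$ with the following properties.

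* **(M1)** $y=\gamma+z$, where $z$ is locally Lipschitz, $\gamma(x,t)=\gamma(x/|x|,t)$, and $\gamma$ is locally Lipschitz on $S^{d-1}\times I$.
* **(M2)** For some $\kappa>0$, the symmetric part $\operatorname{sym}\nabla y$ is positive definite with determinant at least $\kappa$ a.e.

The volume of the cavity is
$$
V(t)=\frac1d\int_{S^{d-1}}\gamma\cdot(\operatorname{cof}\nabla\gamma)\,x\;dS .
$$
For radial motions, (M1) and (M2) say that $w$ is locally Lipschitz up to $r=0$, that $w,w_r>0$, and that $\det\nabla y\ge\kappa$. Then $V=|B_1|\,w(0,t)^d$. This class contains the solutions of [PS] and those of [MT] for $d=2,3$.

**Theorem 1.** *Let $W(F)=W_0(F)+h(\det F)$, where $h\in C^1(0,\infty)$ is convex, $W_0\in C^1(\{\det>0\})$, and $|DW_0(F)|\le C(1+|F|^q)$ for some $q<d$. Let $y$ be a weak solution satisfying (M1) and (M2), with $V>0$ on a set of positive measure. An "averaging" means any space-time averaging or, if $y$ is radial, any profile averaging.*

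**(A)** *The following are equivalent:*

1. *$h'(v)/v^{1/d}\to0$ as $v\to\infty$;*
2. *$f[y^n]\to0$ in $\mathcal D'$ for every averaging;*
3. *$f[y^n]\to0$ in $\mathcal D'$ for at least one averaging.*

**(B)** *If $h'(v)/v^{1/d}\to\ell<\infty$, then $f[y^n]\to-\ell\operatorname{div}(\Sigma(t)\delta_{x=0})$. The matrix $\Sigma(t)$, given by (2.3), is positive definite for a.e. $t$ with $V(t)>0$.*

**(C)** *Suppose also that $|W_0(F)|\le C(1+|F|^q)$. If $L<\infty$, then for every averaging $E[y^n]\to E[y]+LV$ a.e. and locally boundedly in $t$. If $L=\infty$, then $E[y^n](t)\to\infty$ for a.e. $t$ with $V(t)>0$.*

This contains [GT, Thm 3.8] and closes the gap between its two conditions. It also proves the slic property under the original definition [GT, Def. 2.1].

### 1.3 Weak–strong uniqueness

Fix $B$, numbers $T,\kappa>0$, and a matrix $A$ with $\det A>0$. A *classical solution* is a solution $\bar y\in C^2(\mathbb R^d\times[0,T])$ with $\det\nabla\bar y\ge\kappa$ and $\bar y=Ax$ outside $B$. Its energy $\bar E$ is constant.

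A *regularization* of $y$ is a sequence of locally Lipschitz maps $y^n$, defined on time intervals exhausting $(0,T)$, such that $y^n\to y$ in $L^1_{\rm loc}$ and, for every $t$,
$$
y^n(\cdot,t)\in C^1(\mathbb R^d),\qquad \det\nabla y^n\ge\kappa,\qquad y^n=Ax\ \text{ outside }B. \tag{1.1}
$$
It is *consistent* if $f[y^n]\to0$ in $\mathcal D'$. It *has energy* $E\in L^\infty(0,T)$ if $E[y^n]\to E$ in $\mathcal D'(0,T)$. We say that $y$ has *initial data* $(y_0,v_0)$ if $(y,y_t)(t)\rightharpoonup(y_0,v_0)$ in $L^2(B)$ as $t\downarrow0$ outside a null set.

For example, take a slic-solution equal to $Ax$ outside a smaller ball, whose averages for one mollifier have Jacobian at least $\kappa$. After adding constants of size $O(1/n)$, these averages form a consistent regularization. If their energies converge boundedly, $E$ is the slic-energy.

Write $\mathbf M(F)$ for the vector of all minors of $F$.

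**Theorem 2.** *Assume one of the following.*

**(a)** *$d\in\{2,3\}$ and $W(F)=\frac\mu2|F|^2+g(\mathbf M(F))$, where $\mu>0$ and $g$ is convex and $C^3$ on the half-space where the determinant coordinate is positive. Moreover,*
$$|S(F)|\le C(1+|F|^2+|W(F)|)\quad\text{whenever }\det F\ge\kappa .$$

**(b)** *$d\ge2$, $W$ satisfies (H), $A=\lambda\,\mathrm{Id}$ with $\lambda>0$, and the maps $y^n$ below are radial.*

*Let $\bar y$ be a classical solution. Let $y$ have initial data $(y_0,v_0)$ and a consistent regularization $y^n$ with energy $E$. Put $D_0=\|y_0-\bar y(0)\|_{L^2}+\|v_0-\bar y_t(0)\|_{L^2}$. Then for a.e. $t$,*
$$
\|(y_t-\bar y_t)(t)\|_{L^2}^2+\|(\nabla y-\nabla\bar y)(t)\|_{L^2}^2\le C\Big(\operatorname*{ess\,sup}_{0<s<t}\,(E(s)-\bar E)_++D_0\Big), \tag{1.2}
$$
*where $C$ depends only on $W,\kappa,B,T,\bar y$. In particular, if the data agree and $E\le\bar E$, then $y=\bar y$.*

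Case (a) includes (H) for $d=2$, and for $d=3$ when $L<\infty$. The latter is exactly the regime in which cavities have finite slic-energy.

The energy comparison in [GT] excludes one explicit competitor to a homogeneous state. Theorem 2 excludes all competitors in the above class, whatever their singular sets, to any classical motion.

The lower bound on the Jacobians in (1.1) is a hypothesis that we do not remove. It is the analogue of the one-dimensional condition (mc) in [GT, Def. 2.2], and it holds automatically for space-time averages under (M2).

### 1.4 The exact price of a cavity

Let $d=3$. Call a weak solution *approximable* if $y_t,\nabla y\in L^\infty(0,T;L^2(B))$ and some regularization converges to it in $H^1_{\rm loc}$. Its total cavity volume is
$$
V(t)=\int_B(\det A-\det\nabla y)\,dx ,
$$
which agrees with the earlier definition for radial motions. Given $P\in\mathbb R$, call $y$ *$P$-admissible* if $E[y](t)+PV(t)$ is at most the energy of its initial data for a.e. $t$.

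**Corollary 3.** *Let $d=3$ and assume (H). Every classical solution is the only $P$-admissible approximable weak solution with its initial data, for all $A,B,T,\kappa$, if and only if $P\ge L$.*

**Methods and credit.** Theorem 1 builds on the rescaling of the cavity core in [GT]. A volume term of the type $LV$ also appears in Marcellini's relaxation of the static problem [Ma]. Theorem 2 uses the relative energy method of Dafermos and DiPerna [Da1, Di], combined with a Gårding inequality as in [Da2, KS]. The main new ingredient is the Gårding inequality for the determinant in Lemma 5. Its proof uses the $W^{1,1}$ bound on inverse deformations, a device familiar from the static neo-Hookean problem [BHMR].

**Notation.** We write $F=\nabla y$ and $J=\det F$, and similarly $F^n,J^n,\bar F,\bar J$. For a differentiable map $\Psi$,
$$\Psi(X|\bar X)=\Psi(X)-\Psi(\bar X)-D\Psi(\bar X)(X-\bar X).$$
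Positive constants $c,C$ may change from line to line.

## 2. Proof of Theorem 1

Put $\varepsilon=1/n$, $\rho=|x|+\varepsilon$, and $G^n(\xi,t)=\varepsilon F^n(\varepsilon\xi,t)$.

**Lemma 4.** *Assume (M1) and (M2). For every averaging, on each compact subset of $\mathbb R^d\times I$ and for large $n$:*

1. *$y^n\to y$ and $y^n_t\to y_t$ boundedly a.e., and $F^n\to F$ a.e.;*
2. *$J^n\ge c>0$ and $\operatorname{tr}\operatorname{cof}F^n>0$;*
3. *$|F^n|\le C/\rho$ and $J^n\le C\rho^{1-d}(1+\varepsilon\rho^{-2})$.*

*Moreover:*

4. *for a.e. $t$, $G^n(\cdot,t)$ converges a.e. on $\mathbb R^d$ to a symmetric positive semidefinite field $G(\cdot,t)$ with $\int_{\mathbb R^d}\det G\,d\xi=V(t)$.*

*Proof.* Assertion 1 follows from the Lebesgue differentiation theorem and the local boundedness of $y$ and $y_t$.

*Space-time averaging.* By Minkowski's determinant inequality, $\det^{1/d}$ is concave on positive definite matrices. The set of matrices described in (M2) is therefore closed and convex, so it contains $F^n$.

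If $X$ has positive definite symmetric part $Y$, then $X=Y^{1/2}(\mathrm{Id}+K)Y^{1/2}$ with $K$ skew. Hence $\det X\ge\det Y$. Applying this to $F^n$ and its principal submatrices proves 2, with $c=\kappa$.

For $|x|\le2\varepsilon$, differentiating the mollifier gives $|F^n|\le C/\varepsilon$, and 3 follows. For $|x|>2\varepsilon$, the bound $|\nabla\gamma(x',t')|\le C/|x'|$ gives $|F^n|\le C/|x|$. Homogeneity gives $\nabla\gamma(x',t')x'=0$, so
$$\nabla\gamma(x',t')\,x=\nabla\gamma(x',t')(x-x').$$
Averaging over $|x-x'|<\varepsilon$ yields $|F^nx|/|x|\le C(1+\varepsilon|x|^{-2})$. Hadamard's inequality, in an orthonormal basis containing $x/|x|$, completes the proof of 3.

For 4, let $s\to0$ along a sequence in $\nabla\gamma(x,t)=s\nabla y(sx,t)-s\nabla z(sx,t)$. This shows $\operatorname{sym}\nabla\gamma\ge0$ a.e. Since $\nabla\gamma\,x=0$, it follows that $(\operatorname{sym}\nabla\gamma)x=0$, and then $(\nabla\gamma)^Tx=0$. Thus $\gamma=\nabla(x\cdot\gamma)$, and $\nabla\gamma$ is symmetric and positive semidefinite. By homogeneity,
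$$
G^n(\xi,t)=\iint\gamma(\xi',t-\varepsilon s)\otimes\nabla_\xi\varphi(\xi-\xi',s)\,d\xi'ds+O(\varepsilon)\ \longrightarrow\ G=\nabla\Gamma ,
$$
where $\Gamma=\bar\varphi*\gamma(\cdot,t)$ and $\bar\varphi=\int\varphi\,dt$. So $G$ is symmetric and positive semidefinite.

The map $\Gamma_k(x)=\Gamma(kx)$ is the mollification of $\gamma(\cdot,t)$ at scale $1/k$. Let $\vartheta$ be a radial nonincreasing cutoff equal to one near $0$. As $k\to\infty$,
$$
\int\vartheta(\xi/k)\det G\,d\xi=-\frac1d\int\Gamma_k\cdot(\operatorname{cof}\nabla\Gamma_k)\nabla\vartheta\ \longrightarrow\ -\frac1d\int\gamma\cdot(\operatorname{cof}\nabla\gamma)\nabla\vartheta=V(t).
$$
Monotone convergence on the left proves 4.

*Profile averaging.* Put $w_0=w(0,t)$, $\Phi(s)=\int_0^s\phi$, and $p=\phi_n*w_r(|\cdot|,t)$. Then $0<p\le C$ and
$$
w^n_r=2w_0\phi_n(r)+p(r),\qquad \frac{w^n}r=2w_0\frac{\Phi(nr)}r+\frac1r\int_0^rp .
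$$
These are the eigenvalues of the symmetric matrix $F^n$, the second with multiplicity $d-1$. This gives 3, the positivity of $\operatorname{tr}\operatorname{cof}F^n$, and 4 with $G=\nabla\big(2w_0\Phi(|\xi|)\xi/|\xi|\big)$.

It remains to bound $J^n$ from below. The function $\omega(r)=r/(w_0+r)$ is nondecreasing, and $\omega(sr)\ge s\omega(r)$ for $0<s\le1$. From $J\ge\kappa$ and $w\le C(w_0+r)$ we get $w_r\ge c\,\omega(r)^{d-1}$. Choose $s_0\in(0,1)$ with $\int_{s_0}^1\phi\ge\frac14$. Then
$$p(r)\ge c\,\omega(r+s_0\varepsilon)^{d-1}\ge c\,\omega(\rho)^{d-1}.$$
Integrating over $(r/2,r)$ gives the same bound for $\frac1r\int_0^rp$. Also $\Phi(nr)/r\ge c/\rho$, because $\phi(0)>0$. Distinguishing the cases $w_0\ge\rho$ and $w_0<\rho$, we obtain
$$w^n/r\ge c\big(w_0/\rho+\omega(\rho)^{d-1}\big)\ge c/\omega(\rho).$$
Hence $J^n=w^n_r(w^n/r)^{d-1}\ge c$. ∎

We split space at $|x|=\sqrt\varepsilon$. Lemma 4(3) gives, locally,
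$$
|F^n|\le C|x|^{-1},\qquad J^n\le C|x|^{1-d}\qquad\text{for }|x|>\sqrt\varepsilon, \tag{2.1}
$$
$$
|G^n|\le C(1+|\xi|)^{-1},\qquad \det G^n\le C(1+|\xi|)^{-d-1}\qquad\text{for }|\xi|\le\varepsilon^{-1/2}. \tag{2.2}
$$
We may assume $q\ge d-1$. Since $y$ is a weak solution, for $\psi\in C_c^2$ we have
$$
\langle f[y^n],\psi\rangle=\iint\big(S(F^n)-S(F)\big):\nabla\psi+o(1),\qquad S(F)=DW_0(F)+h'(J)\operatorname{cof}F .
$$
The terms $DW_0(F^n)$ are dominated by $C|x|^{-q}$, so they converge in $L^1_{\rm loc}$.

**Proof of (B).** Here $|h'(v)|\le Cv^{1/d}$ for $v\ge c$. On $|x|>\sqrt\varepsilon$, (2.1) gives
$$|h'(J^n)\operatorname{cof}F^n|\le C|x|^{-d+1/d}.$$
By dominated convergence, this region contributes $\iint h'(J)\operatorname{cof}F:\nabla\psi$ in the limit. The inner region contributes
$$
\iint_{|\xi|\le\varepsilon^{-1/2}}\varepsilon\,h'(\varepsilon^{-d}\det G^n)\,\operatorname{cof}G^n:\nabla\psi(\varepsilon\xi,t)\,d\xi\,dt .
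$$
The scalar factor is bounded in modulus by $C(\det G^n)^{1/d}$. It therefore converges to $\ell(\det G)^{1/d}$, including where $\det G=0$. By (2.2), the integrand is dominated by $C(1+|\xi|)^{-d-1/d}$. Thus $\langle f[y^n],\psi\rangle\to\ell\int\Sigma(t):\nabla\psi(0,t)\,dt$, where
$$
\Sigma(t)=\int_{\mathbb R^d}(\det G)^{1/d}\operatorname{cof}G\,d\xi . \tag{2.3}
$$
Positive definiteness follows from Lemma 4(4).

**Proof of (A).** Part (B) with $\ell=0$ gives 1⇒2, and 2⇒3 is trivial. Assume 3. We may suppose that $h'$ is eventually positive, since otherwise it is bounded at infinity and 1 holds.

By Lemma 4(4) and Egorov's theorem, there are a compact set $Z\subset\mathbb R^d\times I$ of positive measure and $c_1>0$ such that, for all large $n$,
$$\det G^n\ge c_1,\qquad \operatorname{tr}\operatorname{cof}G^n\ge c_1\qquad\text{on }Z .$$
Put $Z_n=\{(\varepsilon\xi,t):(\xi,t)\in Z\}$. Take a test function $\psi=\zeta(t)\psi_0(x)$, with $\psi_0(x)=x$ on $B_1$, $\zeta\ge0$, and $\zeta=1$ on the time projection of $Z$.

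Lemma 4(2),(3) and the monotonicity of $h'$ give $S(F^n):\nabla\psi\ge-C|x|^{-q}$. Apply Fatou's lemma outside $Z_n$, and change variables inside $Z_n$. This gives
$$
\langle f[y^n],\psi\rangle\ge c_1|Z|\,\frac{h'(c_1n^d)}n-o(1).
$$
Hence $h'(c_1n^d)/n\to0$. For large $v$ with $c_1(n-1)^d\le v\le c_1n^d$,
$$0\le \frac{h'(v)}{v^{1/d}}\le \frac{h'(c_1n^d)}{c_1^{1/d}(n-1)} .$$
This proves 1.

**Proof of (C).** Fix a time $t$ at which the convergences of Lemma 4 hold a.e. in space. The kinetic and $W_0$ terms converge by dominated convergence.

If $L<\infty$, then $|h(v)|\le Cv$ for $v\ge c$. By (2.1), the integral of $h(J^n)$ over $B\setminus B_{\sqrt\varepsilon}$ tends to $\int_Bh(J)$. By (2.2),
$$
\int_{B_{\sqrt\varepsilon}}h(J^n)\,dx=\int_{|\xi|\le\varepsilon^{-1/2}}\varepsilon^dh(\varepsilon^{-d}\det G^n)\,d\xi\ \longrightarrow\ L\int\det G\,d\xi=LV(t).
$$
All dominating functions are locally uniform in $t$.

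If $L=\infty$, then $h$ is bounded below on $[c,\infty)$. Fatou's lemma, on a bounded set of positive measure where $\det G>0$, gives divergence. ∎

## 3. A Gårding inequality for the determinant

Let $M_k(X)$ be the matrix of $k\times k$ minors of $X$. Using Frobenius norms, set
$$
N(X)=|X|^2+\sum_{k=2}^{d-1}|M_k(X)| .
$$
For $d\le3$ we have $N(X)\le C|X|^2$.

Minors are divergences. Thus, if $m$ is a minor of order $k\ge2$, $b\in C^1(\bar B)$, and $v$ is Lipschitz and vanishes outside $B$, then
$$
\Big|\int b\,m(\nabla v)\Big|\le C\|\nabla b\|_\infty\int|v|\,|M_{k-1}(\nabla v)| . \tag{3.1}
$$
For $k=d$, this gives a small multiple of $\int N(\nabla v)$ when $v$ is uniformly small. The next lemma needs no smallness.

**Lemma 5.** *Let $\bar y\in C^2(\mathbb R^d;\mathbb R^d)$ and $y\in C^1(\mathbb R^d;\mathbb R^d)$ both equal $Ax$ outside $B$ and have Jacobians at least $\kappa$. Let $a\in C^1(\bar B)$ and $u=y-\bar y$. For every $\theta\in(0,1)$,*
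$$
\Big|\int_Ba\,\det(F|\bar F)\Big|\le\theta\int_BN(\nabla u)+C_\theta\int_B|u|^2 .
$$
*The constant $C_\theta$ depends only on $\theta,d,B,\kappa$ and bounds for $\|\bar y\|_{C^2(\bar B)}$ and $\|a\|_{C^1(\bar B)}$.*

*Proof.* Write $\mathcal N=\int N(\nabla u)$ and $\mathcal U=\int|u|^2$. It suffices to prove the estimate with $C\theta$ in place of $\theta$, where $C$ is independent of $\theta$.

Both maps are proper local diffeomorphisms of $\mathbb R^d$, hence global diffeomorphisms by Hadamard's theorem. Both map $B$ onto $AB$.

**Step 1: an $L^1$ bound.** Expanding minors of a sum gives
$$
|\det(\bar F+X)-\det X|+|\operatorname{cof}(\bar F+X)|\le C(1+N(X)). \tag{3.2}
$$
Since $J>0$, we have $(\det\nabla u)_-\le CN(\nabla u)$ where $|\nabla u|>1$. Where $|\nabla u|\le1$, the same bound follows from $|\det\nabla u|\le|\nabla u|^2$. As $\int\det\nabla u=0$, we conclude that $\int|\det\nabla u|\le C\mathcal N$. Therefore, for measurable $\Omega\subset B$,
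$$
\int_\Omega\big(J+|\operatorname{cof}F|\big)\le C(|\Omega|+\mathcal N). \tag{3.3}
$$

**Step 2: the deformed volume of the set where $u$ is large.** We claim that for every $\delta\in(0,1)$,
$$
\int_{\{|u|>\delta\}}J\le C\theta\,\mathcal N+C_{\theta,\delta}\,\mathcal U, \tag{3.4}
$$
with $C$ independent of $\delta$ and $\theta$.

Let $\tau=\theta\delta$ and $K=\sup\bar J$. The left side of (3.4) is at most $|AB|$, so we may assume
$$\mathcal U\le\frac{\tau^{d+2}}{2^{d+5}K}.$$
In the deformed configuration, define
$$
U=u\circ y^{-1}=\mathrm{id}-\bar y\circ y^{-1},\qquad \chi=\min\{1,(2|U|/\delta-1)_+\}.
$$
The left side of (3.4) is at most $\int\chi$. We have $(\nabla U)\circ y=\mathrm{Id}-\bar FF^{-1}$ and $J|F^{-1}|=|\operatorname{cof}F|$. A change of variables, (3.3), and Chebyshev's inequality give
$$
\int|\nabla\chi|\le\frac C\delta\int_{\{|u|>\delta/2\}}\big(J+|\operatorname{cof}F|\big)\le\frac C\delta\big(\mathcal N+\delta^{-2}\mathcal U\big). \tag{3.5}
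$$

Let $Q$ be any cube of side $\tau$, and let $Q'$ be the concentric cube of side $\tau/2$. Then
$$
|\bar y^{-1}(Q')|\ge\frac{\tau^d}{2^dK},\qquad |\{|u|\ge\tau/4\}|\le\frac{16\,\mathcal U}{\tau^2}\le\frac{\tau^d}{2^{d+1}K}.
$$
So the set $\Omega_Q=\bar y^{-1}(Q')\cap\{|u|<\tau/4\}$ has measure at least $\tau^d/(2^{d+1}K)$. Its image $y(\Omega_Q)$ lies in $Q$ and has measure at least $\kappa|\Omega_Q|$. Moreover, $\chi=0$ on this image.

Thus $\chi$ vanishes on a fixed fraction of every cube of side $\tau$. Poincaré's inequality gives
$$\int_Q\chi\le C\tau\int_Q|\nabla\chi| .$$
Summing over a grid of cubes and using (3.5) proves (3.4).

**Step 3: truncation.** Take $\delta=\theta e^{-1/\theta}$, so that $\int_\delta^\theta ds/s=1/\theta$. By Fubini's theorem,
$$
\int_\delta^\theta\Big(\int_{\{|u|>s\}}\frac{s^2}{|u|^2}N(\nabla u)\,dx\Big)\frac{ds}s\le\frac12\,\mathcal N .
$$
We may therefore fix $s\in(\delta,\theta)$ for which the inner integral is at most $\theta\mathcal N$. Put $O=\{|u|>s\}$. Define the Lipschitz map $\tilde u$ by $\tilde u=u$ outside $O$ and $\tilde u=su/|u|$ on $O$.

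Outside $O$ we have $\nabla\tilde u=\nabla u$ a.e. On $O$ we have $\nabla\tilde u=\frac s{|u|}\Pi\nabla u$, where $\Pi$ is an orthogonal projection of rank $d-1$. Each $M_k(\Pi)$ is also an orthogonal projection. By the Cauchy–Binet formula, on $O$,
$$\det\nabla\tilde u=0,\qquad N(\nabla\tilde u)\le \frac{s^2}{|u|^2}N(\nabla u).$$
Let $\tilde F=\bar F+\nabla\tilde u$. By (3.2),
$$
\int_B\big|\det(F|\bar F)-\det(\tilde F|\bar F)\big|\le\int_OJ+C\int_O\big(1+|\nabla u|+N(\nabla\tilde u)\big)\le C\theta\,\mathcal N+C_\theta\,\mathcal U . \tag{3.6}
$$
The last inequality uses (3.4), the choice of $s$, the bound $|O|\le\delta^{-2}\mathcal U$, and $|\nabla u|\le\theta|\nabla u|^2+1/\theta$.

**Step 4: the truncated map.** The function $a\det(\tilde F|\bar F)$ is a linear combination of minors of $\nabla\tilde u$ of orders $2,\dots,d$, with coefficients bounded in $C^1$. Apply (3.1) to each term.

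For $k\ge3$, the bound $|\tilde u|\le\theta$ gives a contribution of at most $C\theta\mathcal N$. For $k=2$, the contribution is at most
$$C\int|u||\nabla u|\le\theta\mathcal N+C_\theta\,\mathcal U .$$
Together with (3.6), this proves the lemma. ∎

## 4. Proof of Theorem 2

### 4.1 Consequences of (H)

Assume (H) and put $\hat h=1+h$. For $v\ge\kappa$,
$$
v+v|h'(v)|+h'(v)^2\le C\,\hat h(v),\qquad \hat h(v)\le Cv^2 . \tag{4.1}
$$
To see this, let $v_*$ be the minimum point of $h$. For $v\ge v_*$, concavity of $h'$ gives
$$h(v)\ge\tfrac12(v-v_*)h'(v),\qquad 0\le h'(v)\le h''(v_*)(v-v_*).$$
These imply (4.1) for $v\ge2v_*$, where also $h'(v)\ge h'(2v_*)>0$. The remaining range of $v$ is compact.

For $d=2$, (4.1) gives $|h'(J)\operatorname{cof}F|\le C\hat h(J)+|F|^2$. For $d=3$ and $L<\infty$, the function $h'$ is bounded on $[\kappa,\infty)$. So (H) falls under case (a) in both situations, as claimed.

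### 4.2 Estimates at a fixed time

In case (b), take $\mu=1$ and $g=h$. In both cases, define
$$
\eta=\tfrac\mu2|F-\bar F|^2+g\big(\mathbf M(F)\,\big|\,\mathbf M(\bar F)\big)\ \ge\ \tfrac\mu2|F-\bar F|^2 .
$$

**Lemma 6.** *In this lemma write $y=y^n(\cdot,t)$ and $u=y-\bar y(\cdot,t)$. With constants independent of $n$ and $t$,*
$$
\int_B N(\nabla u)+|S(F|\bar F)|\le C\int_B\eta, \tag{4.2}
$$
$$
\int_BW(F|\bar F)\ge\frac12\int_B\eta-C\int_B|u|^2 . \tag{4.3}
$$

*Proof.* Put $e=\int_B\eta$. The range of $\bar F$ is a compact subset of $\{\det>0\}$. Choose $r_0\in(0,1]$ so that its closed $r_0$-neighbourhood also lies in $\{\det>0\}$. Where $|\nabla u|\le r_0$, Taylor's formula bounds the integrand in (4.2) by $C\eta$.

On $\Omega=\{|\nabla u|>r_0\}$ we have $1+|F|^2\le C\eta$, and in particular $|\Omega|\le Ce$. For (4.2) it therefore suffices to prove
$$
\int_\Omega N(F)+|S(F)|\le Ce . \tag{4.4}
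$$

*Case (a).* Since $d\le3$, we have $N(F)\le C|F|^2$ and $\int N(\nabla u)\le Ce$. The definition of $\eta$ gives
$$|W(F)|\le\eta+C(1+|F|^2+J).$$
By (3.3), $\int_\Omega J\le Ce$. The assumed bound on $S$ now gives (4.4).

*Case (b).* Strict convexity of $h$ gives $J\le C(1+h(J|\bar J))$. Consequently
$$\hat h(J)\le C(1+\eta). \tag{4.5}$$
Write $y=w(r)x/r$ and $b=w/r$. Since $y$ is a diffeomorphism equal to $\lambda x$ for large $|x|$, we have $w(0)=0$ and $w,w_r>0$ for $r>0$. Moreover,
$$
b(r)^d=\frac1{|B_r|}\int_{B_r}J\ \ge\ \kappa .
$$
Since $J=w_rb^{d-1}$, all minors of $F$ of order at most $d-1$ are bounded by $C(J+b^{d-1})$. Hence
$$
N(F)+|S(F)|\le C(1+|F|^2)+C(1+|h'(J)|)(J+b^{d-1}).
$$
By (4.1), $(1+|h'(J)|)J\le C\hat h(J)$. If $J\ge b^d$, then $b^{d-1}\le CJ$, so this also controls the term with $b^{d-1}$.

If $J<b^d$, then $|h'(J)|\le|h'(\kappa)|+|h'(b^d)|$. Both parts of (4.1) then give
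$$
(1+|h'(J)|)\,b^{d-1}\le C\,\frac{\hat h(b^d)}b\le C\,\hat h(b^d)^\beta,\qquad\beta=1-\frac1{2d}.
$$
By Jensen's inequality and (4.5), $\hat h(b^d)\le C(1+e/|B_r|)$. Thus, on $\Omega$,
$$N(F)+|S(F)|\le C\eta+C\,(e/|B_r|)^\beta .$$
Finally, by rearrangement,
$$
\int_\Omega\Big(\frac e{|B_{|x|}|}\Big)^\beta dx\le\int_0^{|\Omega|}\Big(\frac es\Big)^\beta ds\le Ce^\beta|\Omega|^{1-\beta}\le Ce .
$$
This proves (4.4), and hence (4.2).

For (4.3), use the identity
$$
W(F|\bar F)=\eta+\sum_m a_m\,m(F|\bar F),\qquad a_m=\partial_mg(\mathbf M(\bar F)),
$$
where $m$ runs over the minors. The coefficients $a_m$ are bounded in $C^1$.

Minors of order one contribute zero. For minors of order two, $m(F|\bar F)=m(\nabla u)$, and (3.1) bounds their integrated contribution by $C\int|u||\nabla u|$. The only other minor that occurs is the determinant, to which Lemma 5 applies.

The integral of the sum is therefore bounded in modulus by $\theta\int N(\nabla u)+C_\theta\int|u|^2$, for any $\theta>0$. Use (4.2) and take $\theta$ small. ∎

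### 4.3 The relative energy argument

Put $u^n=y^n-\bar y$ and $u=y-\bar y$. Both $y^n(\cdot,t)$ and $\bar y(\cdot,t)$ map $B$ onto $AB$, so $|u^n|\le\operatorname{diam}(AB)$. In particular, $u^n\to u$ in $L^2_{\rm loc}$. Define
$$
\mathcal R^n=\int_B\tfrac12|u^n_t|^2+\eta^n,\qquad
\Lambda^n=\int_B\bar y_t\cdot u^n_t+S(\bar F):\nabla u^n=\int_B\bar y_t\cdot u^n_t-\bar y_{tt}\cdot u^n ,
$$
where $\eta^n$ is $\eta$ evaluated at $F^n$. By (4.3),
$$
E[y^n]-\bar E-\Lambda^n=\int_B\tfrac12|u^n_t|^2+W(F^n|\bar F)\ \ge\ \tfrac12\mathcal R^n-C\|u^n\|_{L^2}^2 . \tag{4.6}
$$

*Passage to the limit.* Since $|\Lambda^n|\le\frac14\mathcal R^n+C$, we obtain
$$0\le\mathcal R^n\le4(E[y^n]-\bar E)+C .$$
Along a subsequence, $\mathcal R^n$ converges weakly-$*$, locally on $(0,T)$, to a measure $\mathcal R$. It satisfies $0\le\mathcal R\le4(E-\bar E)+C$, so $\mathcal R\in L^\infty(0,T)$. By lower semicontinuity,
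$$
\tfrac12\|u_t\|_{L^2}^2+\tfrac\mu2\|\nabla u\|_{L^2}^2\le\mathcal R\quad\text{a.e.} \tag{4.7}
$$
Also $\Lambda^n\to\Lambda:=\int_B\bar y_t\cdot u_t-\bar y_{tt}\cdot u$ in $\mathcal D'(0,T)$. Thus (4.6) yields
$$
\mathcal R\le2(E-\bar E)-2\Lambda+C\|u\|_{L^2}^2\quad\text{a.e.} \tag{4.8}
$$

*Evolution of $\Lambda$.* Subtracting the equation for $\bar y$ gives
$$
\langle f[y^n],\psi\rangle=\iint-u^n_t\cdot\psi_t+\big(S(F^n)-S(\bar F)\big):\nabla\psi .
$$
By (4.2), the coefficients of $\psi_t$ and $\nabla\psi$ are bounded in $L^1_{\rm loc}$. Consistency therefore extends by density to all $\psi\in C^1_c$. Take $\psi=\zeta(t)\bar y_t$ with $\zeta\in C_c^\infty(0,T)$.

Two integrations by parts, justified by mollifying $u^n$, give
$$
\iint\zeta\,\bar y_{tt}\cdot u^n_t=\iint\operatorname{div}\big(\zeta S(\bar F)\big)\cdot u^n_t=\iint\partial_t\big(\zeta S(\bar F)\big):\nabla u^n .
$$
Using the symmetry of $DS=D^2W$, we find
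$$
\langle f[y^n],\zeta\bar y_t\rangle=-\int\zeta'\Lambda^n\,dt+\iint\zeta\,\bar F_t:S(F^n|\bar F).
$$
Let $n\to\infty$ and use (4.2). The result is
$$\Big|\int\zeta'\Lambda\Big|\le C\int|\zeta|\,\mathcal R .$$
So $\Lambda$ has a Lipschitz representative with $|\Lambda'|\le C\mathcal R$. The initial condition gives $|\Lambda(0+)|\le CD_0$.

*Conclusion.* Since $u$ is bounded, $\|u(0)\|_{L^2}^2\le CD_0$. By (4.7),
$$\|u(t)\|_{L^2}^2\le CD_0+4T\int_0^t\mathcal R .$$
Inserting these bounds in (4.8), we get for a.e. $t$
$$
\mathcal R(t)\le2\operatorname*{ess\,sup}_{0<s<t}\,(E(s)-\bar E)_++CD_0+C\int_0^t\mathcal R .
$$
Gronwall's lemma and (4.7) give (1.2). If the data agree and $E\le\bar E$, then $u_t=0$ and $u(0)=0$, so $y=\bar y$. ∎

## 5. Proof of Corollary 3

**Sufficiency.** Let $P\ge L$, so that $L<\infty$. Let $y$ be approximable, with regularization $y^n\to y$ in $H^1_{\rm loc}$. Pass to a subsequence with $F^n\to F$ a.e. Then $J\ge\kappa$. Since $\int_BJ^n=|AB|$, Fatou's lemma gives $0\le V\le|AB|$.

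In three dimensions the cofactor is quadratic, so $\operatorname{cof}F^n\to\operatorname{cof}F$ in $L^1_{\rm loc}$. Also $h'(J^n)\to h'(J)$ boundedly a.e. Hence $S(F^n)\to S(F)$ in $L^1_{\rm loc}$, and the regularization is consistent.

Write $h(v)=Lv+h_0(v)$, where $h_0(v)=o(v)$ at infinity. The functions $J^n\ge\kappa$ are bounded in $L^1$, so $h_0(J^n)$ is equi-integrable. By Vitali's theorem, in $L^1_{\rm loc}(0,T)$,
$$
E[y^n]\ \longrightarrow\ \int_B\Big(\tfrac12|y_t|^2+\tfrac12|F|^2+h_0(J)\Big)+L|AB|=E[y]+LV=:E .
$$
If $y$ is $P$-admissible and has the data of $\bar y$, then $0\le E\le E[y]+PV\le\bar E$. Theorem 2(a) gives $y=\bar y$.

**Necessity.** Let $P<L$. For a large constant $c_0$, the function $\tilde h(v)=h(v)-Pv+c_0$ satisfies (H). Let $y$ be the cavitating solution that Theorem PS provides for $\tilde h$. Take $A=\lambda\,\mathrm{Id}$ and a ball $B$ of radius greater than $\sigma T$.

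The velocity of $y$ is bounded and $|\nabla y|\le C/|x|$ on $B\times(0,T)$. Thus $y_t,\nabla y\in L^\infty(0,T;L^2(B))$. The space-time averages of $y$ with an even mollifier converge in $H^1_{\rm loc}$. By Lemma 4(2) they satisfy (1.1) for some $\kappa>0$. So $y$ is approximable.

The stresses for $h$ and $\tilde h$ differ by $P\operatorname{cof}F$. This field is divergence free for $H^1_{\rm loc}$ maps in three dimensions. Hence $y$ is also a weak solution for $h$.

Denote by $\tilde E$ the energy for $\tilde h$. Theorem PS gives
$$
E[y](t)+PV(t)-E[\lambda x]=\tilde E[y](t)-\tilde E[\lambda x]\le0 .
$$
Thus $y$ is $P$-admissible. It has the same initial data as the classical solution $\lambda x$ and differs from it. ∎
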